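\documentclass{article}
\usepackage[margin = 1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\hb}{\bar{\mathfrak h}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}

\title{\bf Normality of the Wonderful Compactification of a Cartan Subalgebra: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

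\begin{document}

\maketitle

\begin{abstract}
Let $\hb$ be the wonderful compactification of a Cartan subalgebra $\fh$ of a complex semisimple Lie algebra. Evens and Li proved that $\hb$ is a normal variety, paved by finitely many $\fh$-orbits, whose boundary divisors correspond to the good root subsystems. We give a short, self-contained proof. Normality is checked from the definition, on a single affine chart, by comparing degrees of polynomials along lines. The argument does not use the Cohen-Macaulay property, Serre's criterion, or Brion's theorem on multiplicity-free varieties, and it applies to every matroid Schubert variety. Smoothness along the orbits of codimension one follows with no computation. We also recover the cohomology ring of $\hb$ and its Weyl group action.
\end{abstract}

\tableofcontents

\section{Introduction}

The closure of a maximal torus in the wonderful compactification of an adjoint group \cite{DCP} is a smooth toric variety. Evens and Li \cite{EL} introduced an additive counterpart, the closure $\hb$ of a Cartan subalgebra $\fh$ of a complex semisimple Lie algebra $\fg$ in the variety of Lagrangian subalgebras of $\fg \ltimes \fg^*$. This variety is usually singular. Their main result is that it nevertheless resembles a toric variety: it is normal, and it has finitely many $\fh$-orbits, which can be read off from the root system. The purpose of this paper is to prove this result using linear algebra and division of polynomials.

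In more detail, let $\Phi$ be the root system of $(\fg,\fh)$ and let $r$ be its rank. A root subsystem is \textit{closed} if it contains every root that is a sum of two of its elements. It is \textit{good} if it is maximal among the closed root subsystems of rank $r-1$. The \textit{$k$-step good} root subsystems are those reached from $\Phi$ by passing $k$ times to a good root subsystem. For such a subsystem $\Psi$, the root spaces of $\Psi$ generate a semisimple Lie algebra $\fg_\Psi$, with Cartan subalgebra $\fh_\Psi$ spanned by the coroots of $\Psi$. The following statement combines Theorems 1.1, 1.2 and 1.3 of \cite{EL} with the description of the orbits given there.

\begin{theorem}[see Theorems \ref{orbits} and \ref{normal}, Corollaries \ref{boundary} and \ref{regular}] \label{main}
$\ $
\begin{enumerate}
\itemsep 0em
\item The $\fh$-orbits $\mathring C(\Psi)$ in $\hb$ are indexed by the $k$-step good root subsystems $\Psi$, for $0 \le k \le r$. They form an affine paving, with $\mathring C(\Psi) \cong \C^{r-k}$. The closure $C(\Psi)$ of $\mathring C(\Psi)$ is isomorphic to $\hb_\Psi$.
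\item The map $\Psi \mapsto C(\Psi)$ is a bijection from the good root subsystems to the irreducible components of $\hb - \fh$. Each component has dimension $r-1$.
\item $\hb$ is a normal variety.
\item $\hb$ is smooth along $\fh$ and along $\mathring C(\Psi)$ for every good root subsystem $\Psi$.
\end{enumerate}
\end{theorem}

The difficulty lies in (3). The translates of one affine open set cover $\hb$, and the coordinate ring of this open set is $A = \C[\lambda^{-1} : \lambda \in \Phi]$. A function in $A$ has poles only on the root hyperplanes, and it stays bounded at infinity along a general line in any given direction. Both properties pass to functions integral over $A$. A one-paragraph induction shows that every rational function with these two properties lies in $A$. Hence $A$ is integrally closed.

The description of the orbits also yields the topological results of \cite{EL}. Let $W$ be the Weyl group and let $L(\mathcal A)$ be the set of intersections of root hyperplanes in $\fh$.

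\begin{theorem}[see Corollary \ref{betti} and Theorem \ref{cup}] \label{top}
The ring $H^\bullet(\hb,\Z)$ has a basis of classes $\xi_X$ of degree $2\codim X$, for $X \in L(\mathcal A)$, with $w\xi_X = \xi_{wX}$ for $w \in W$. The product $\xi_X \smile \xi_Y$ equals $\xi_{X\cap Y}$ if $X$ and $Y$ are transversal, and vanishes otherwise.
\end{theorem}

We now compare our argument with earlier work. Evens and Li prove (4) by a Jacobian computation. They obtain the Cohen-Macaulay property from a theorem of Ardila and Boocher \cite{AB}, which rests on Gr\"obner degeneration, and then deduce (3) from Serre's criterion. For the ring $A$, known as the Orlik-Terao algebra, the Cohen-Macaulay property is due to Proudfoot and Speyer \cite{PS}. The other established route to normality is to observe that $\hb$, like every matroid Schubert variety, is a multiplicity-free subvariety of a product of projective lines, and to apply a general theorem of Brion \cite{Bri}. See \cite[Section 5]{CPa} for this route, and \cite{CCC, Lar} for another proof and a strengthening of Brion's theorem. These methods also give the Cohen-Macaulay property, which we neither use nor reprove. Our proof of (3) is contained in Section \ref{sec:normal}, and its only input from commutative algebra is that a localization of a polynomial ring is integrally closed. We then deduce (4) from (3), reversing the order of \cite{EL}.

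The induction mentioned above, Lemma \ref{span}, is a known result. It describes the \textit{external zonotopal space}, studied by Postnikov, Shapiro and Shapiro \cite{PSS} and by Holtz and Ron \cite{HR}. In the form we need, it is the case $k=0$ of Ardila and Postnikov's \cite[Proposition 4.5]{AP}. The proof we include is their deletion and restriction argument, started from the empty list so that the base case is immediate. This space has been related to line bundles on matroid Schubert varieties and their resolutions by Crowley and Proudfoot \cite{CPr}, Crowley and Partida \cite{CPa}, and Crowley and Larson \cite{CL}. Our contribution is the observation that the lemma, applied with repeated linear forms, proves normality directly. We have not seen this deduction elsewhere.

The paving of a general matroid Schubert variety is also known \cite[Section 7]{PXY}, and its strata are reached by limits along lines in both \cite{Cro} and \cite{EL}. We use the same equations and limits as \cite{EL}, but treat all orbits at once, which removes the induction on the rank. The product formula in Theorem \ref{top} goes back to Huh and Wang \cite{HW}.

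The paper has three further sections. Section 2 places $\hb$ in a product of projective lines. Section 3 proves Theorem \ref{main}, and Section 4 proves Theorem \ref{top}. No result of \cite{EL} is assumed.

\section{Construction of \texorpdfstring{$\hb$}{hbar}}

In this section, we recall the definition of $\hb$ and its realization, due to \cite{EL}, as the closure of a linear space in a product of projective lines.

Let $n = \dim \fg$. The Killing form identifies the vector space $\fg \ltimes \fg^*$ with $\fg \times \fg$. Under this identification, the Lagrangian subalgebra attached to $h \in \fh$ is
\[
\fl_h := \{(x,[h,x]) : x \in \fg\}.
\]

\begin{definition}
The wonderful compactification $\hb$ is the closure of $\{\fl_h : h \in \fh\}$ in the Grassmannian $\Gr(n,\fg\times\fg)$, with its reduced structure.
\end{definition}

The Lagrangian subalgebras form a closed subvariety of the Grassmannian, so one may equally well take the closure there. Fix a set $\Phi^+$ of positive roots. We write $\PP^1 = \C \cup \{\infty\}$, where $a = [1:a]$ and $\infty = [0:1]$.

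\begin{prop} \label{ambient}
The map $\fl_h \mapsto (\lambda(h))_{\lambda\in\Phi^+}$ extends to an isomorphism from $\hb$ onto the closure of its image in $(\PP^1)^{\Phi^+}$.
\end{prop}

\begin{proof}
Choose root vectors $e_\lambda$, and consider the morphism
\[
(\PP^1)^{\Phi} \longrightarrow \Gr(n,\fg\times\fg), \qquad ([a_\lambda:b_\lambda])_{\lambda\in\Phi} \longmapsto (\fh\times 0) \oplus \bigoplus_{\lambda\in\Phi} \C\,(a_\lambda e_\lambda, b_\lambda e_\lambda).
\]
Its composition with the Pl\"ucker embedding is the Segre embedding followed by a linear embedding, so it is a closed embedding. It sends $(\lambda(h))_{\lambda \in \Phi}$ to $\fl_h$. The points $(\lambda(h))_{\lambda\in\Phi}$ lie in the closed subvariety where $x_{-\lambda} = -x_\lambda$ for all $\lambda$, and this subvariety projects isomorphically onto $(\PP^1)^{\Phi^+}$.
\end{proof}

We henceforth regard $\fh \subseteq \hb$ as subsets of $(\PP^1)^{\Phi^+}$. The additive group $\fh$ and the Weyl group $W$ act on $(\PP^1)^{\Phi^+}$ by
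\begin{equation} \label{actions}
(y\cdot x)_\lambda = x_\lambda + \lambda(y), \qquad (w\cdot x)_\lambda = x_{w^{-1}\lambda},
\end{equation}
with the conventions $x_{-\lambda} = -x_\lambda$ and $\infty + a = -\infty = \infty$. These actions extend the usual ones on $\fh$, so they preserve $\hb$.

\section{Algebro-geometric Properties of \texorpdfstring{$\hb$}{hbar}}

In this section, we list the points of $\hb$ and then prove that $\hb$ is normal. The two arguments are independent of each other.

\subsection{Orbits and Boundary Components of \texorpdfstring{$\hb$}{hbar}}

For $\Psi \subseteq \Phi$, put $\Psi^+ = \Psi\cap\Phi^+$ and $\rk\Psi = \dim\Span\Psi$, and let $\Psi^\perp \subseteq \fh$ be the common kernel of the roots in $\Psi$.

\begin{definition}
A subset $\Psi \subseteq \Phi$, possibly empty, is a flat if $\Psi = \Phi\cap\Span\Psi$.
\end{definition}

\begin{lemma} \label{flats}
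The $k$-step good root subsystems of $\Phi$ are the flats of rank $r-k$.
\end{lemma}

\begin{proof}
A flat is a closed root subsystem, and no strictly larger subset of $\Phi$ has the same rank. Every $\Theta \subseteq \Phi$ lies in a flat of the same rank, namely $\Phi\cap\Span\Theta$. This proves the case $k=1$. The general case follows by iteration, because the flats of a flat $\Psi$ are the flats of $\Phi$ contained in $\Psi$, and every flat of rank $j<r$ lies in one of rank $j+1$.
\end{proof}

For a flat $\Psi$ and $h \in \fh$, define a point $p(\Psi,h)$ of $(\PP^1)^{\Phi^+}$ by
\[
p(\Psi,h)_\lambda := \begin{cases} \lambda(h) & \text{if } \lambda\in\Psi, \\ \infty & \text{if } \lambda\notin\Psi. \end{cases}
\]
Let $\mathring C(\Psi) := \{p(\Psi,h) : h\in\fh\}$ and let $C(\Psi)$ be its closure. By (\ref{actions}), $\mathring C(\Psi)$ is an $\fh$-orbit. It is isomorphic to $\fh/\Psi^\perp$, an affine space of dimension $\rk\Psi$. Distinct flats give distinct orbits, and $\mathring C(\Phi) = \fh$.

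Write $x_\lambda = [x_{\lambda,0}:x_{\lambda,1}]$. To each linear relation $\sum_{\lambda\in T} c_\lambda\lambda = 0$, where $T\subseteq\Phi^+$ and all $c_\lambda$ are nonzero, we attach the equation
\begin{equation} \label{eqs}
\sum_{\lambda\in T} c_\lambda\, x_{\lambda,1} \prod_{\mu\in T-\{\lambda\}} x_{\mu,0} = 0.
\end{equation}
Let $Z \subseteq (\PP^1)^{\Phi^+}$ be the set of common solutions.

\begin{theorem} \label{orbits}
We have $\hb = Z = \bigsqcup_\Psi \mathring C(\Psi)$, where $\Psi$ runs over the flats.
\end{theorem}

\begin{proof}
The set $Z$ is closed and contains $\fh$, so $\hb\subseteq Z$.

Let $x\in Z$ and $F = \{\lambda\in\Phi^+ : x_\lambda\ne\infty\}$. When $T\subseteq F$, Equation (\ref{eqs}) reads $\sum c_\lambda x_\lambda = 0$. Thus the numbers $x_\lambda$, for $\lambda \in F$, satisfy every linear relation that the roots in $F$ do, and there is $h\in\fh$ with $x_\lambda = \lambda(h)$ for all $\lambda\in F$. If exactly one element $\mu$ of $T$ lay outside $F$, Equation (\ref{eqs}) would read $c_\mu = 0$, which is false. So no positive root outside $F$ lies in $\Span F$. Hence $\Psi = F\cup(-F)$ is a flat, and $x = p(\Psi,h)$.

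Finally, let $\Psi$ be any flat and $h\in\fh$. No root outside $\Psi$ vanishes identically on $\Psi^\perp$, so there is $u\in\Psi^\perp$ with $\lambda(u)\neq 0$ for all $\lambda\in\Phi-\Psi$. Then $p(\Psi,h) = \lim_{t\to\infty}(h+tu)$ lies in $\hb$.
\end{proof}

\begin{corollary} \label{boundary}
For every flat $\Psi$, we have $C(\Psi)\cong\hb_\Psi$ and $C(\Psi) = \bigsqcup_{\Theta\subseteq\Psi}\mathring C(\Theta)$, where $\Theta$ runs over flats. The orbits form an affine paving of $\hb$. The irreducible components of $\hb-\fh$ are the varieties $C(\Psi)$ with $\Psi$ good; these are pairwise distinct and have dimension $r-1$.
\end{corollary}

\begin{proof}
Since $\fh = \fh_\Psi\oplus\Psi^\perp$, the orbit $\mathring C(\Psi)$ is the product of $\fh_\Psi\subseteq(\PP^1)^{\Psi^+}$ with the point $(\infty,\dots,\infty)$ in the remaining factors. The first sentence follows from Proposition \ref{ambient} and Theorem \ref{orbits}, applied to $\fg_\Psi$. In particular, the union of the orbits of dimension at most $j$ is closed for every $j$, so the orbits form a paving. Moreover, $C(\Theta)\subseteq C(\Psi)$ if and only if $\Theta\subseteq\Psi$. As $\hb-\fh$ is the union of the irreducible closed sets $C(\Psi)$ with $\Psi\ne\Phi$, its components correspond to the maximal proper flats. These are the flats of rank $r-1$, which are the good root subsystems by Lemma \ref{flats}.
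\end{proof}

\subsection{Normality of \texorpdfstring{$\hb$}{hbar}} \label{sec:normal}

Let $V$ be a finite dimensional complex vector space, with ring of polynomial functions $\C[V]$ and field of rational functions $\C(V)$.

\begin{definition}
For $u\in V$ and $P\in\C[V]$, let $\deg_u P$ be the degree in $t$ of $P(x+tu)\in\C[V][t]$, with $\deg_u 0 = -\infty$. For a rational function, put $\deg_u(P/Q) := \deg_u P-\deg_u Q$.
\end{definition}

As for any degree in one variable, we have
\begin{equation} \label{val}
\deg_u(fg) = \deg_u f+\deg_u g, \qquad \deg_u(f+g)\le\max(\deg_u f,\deg_u g)
\end{equation}
for $f,g \in \C(V)$. A nonzero linear form $\ell$ has $\deg_u\ell = 1$ if $\ell(u)\ne0$, and $\deg_u\ell = 0$ if $\ell(u)=0$.

\begin{lemma}[see also {\cite[Proposition 4.5]{AP}}] \label{span}
Let $\ell_1,\dots,\ell_m$ be linear forms on $V$, possibly zero or repeated. Suppose that $P\in\C[V]$ satisfies
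\begin{equation} \label{bound}
\deg_u P\le \#\{i : \ell_i(u)\ne0\} \qquad\text{for all } u\in V.
\end{equation}
Then $P$ is a linear combination of the products $\ell_I := \prod_{i\in I}\ell_i$, for $I\subseteq\{1,\dots,m\}$.
\end{lemma}

\begin{proof}
We use induction on $m$, for all $V$ at once. If $m=0$, then $P$ is constant along every line, so it is a multiple of $\ell_\emptyset = 1$. Let $m>0$. If $\ell_m = 0$, we may omit it, so assume that $K = \ker\ell_m$ is a hyperplane. For $u\in K$, we have $\deg_u(P|_K)\le\deg_u P$, and $\ell_m$ does not contribute to (\ref{bound}). So the induction hypothesis applies to $P|_K$ and the restrictions of $\ell_1,\dots,\ell_{m-1}$. It gives a linear combination $P_0$ of the $\ell_I$ with $m\notin I$ that agrees with $P$ on $K$. Hence
\[
P = P_0+\ell_m P_1
\]
for some $P_1\in\C[V]$. By (\ref{val}), the polynomial $P_0$ satisfies (\ref{bound}), and therefore so does $\ell_mP_1 = P-P_0$. Subtracting $\deg_u\ell_m$ from both sides, we get $\deg_u P_1\le\#\{i<m : \ell_i(u)\ne0\}$ for all $u\in V$. By the induction hypothesis again, $P_1$ is a linear combination of the $\ell_I$ with $m\notin I$.
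\end{proof}

\begin{prop} \label{closed}
The ring $A := \C[\lambda^{-1} : \lambda\in\Phi^+]$ is integrally closed in $\C(\fh)$.
\end{prop}

\begin{proof}
Let $f \in \C(\fh)$ satisfy $f^k = \sum_{j<k} a_jf^j$ with $a_j\in A$. The ring $\C[\fh][\lambda^{-1} : \lambda\in\Phi^+]$ is a localization of a polynomial ring, so it is integrally closed. It contains $A$, and hence it contains $f$. Thus
\[
f = \frac{P}{\ell_1\cdots\ell_m},
\]
where $P\in\C[\fh]$ and the $\ell_i$ are positive roots, possibly repeated.

Let $u\in\fh$. By (\ref{val}), we have $\deg_u a\le0$ for every $a\in A$. If $\deg_u f$ were positive, the equation for $f$ would give $k\deg_u f\le(k-1)\deg_u f$, which is impossible. So $\deg_u f\le0$ for all $u$, and this says exactly that $P$ satisfies (\ref{bound}). By Lemma \ref{span}, $P = \sum_I c_I\ell_I$ with $c_I\in\C$. Therefore
\[
f = \sum_I c_I\prod_{i\notin I}\ell_i^{-1}\in A. \qedhere
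\]
\end{proof}

\begin{theorem} \label{normal}
$\hb$ is a normal variety.
\end{theorem}

\begin{proof}
The open set $(\PP^1-\{0\})^{\Phi^+}$ is an affine space with coordinates $z_\lambda = 1/x_\lambda$. Its intersection $U$ with $\hb$ is the closure in this affine space of the points $(\lambda(h)^{-1})_{\lambda \in \Phi^+}$, where $h \in \fh$ lies on no root hyperplane. So the ideal of $U$ is the kernel of the map $z_\lambda\mapsto\lambda^{-1}$, and $\C[U] = A$. By Proposition \ref{closed}, $U$ is normal.

Given $x\in\hb$, we have $y\cdot x\in U$ for every $y\in\fh$ outside the finitely many affine hyperplanes $\lambda(y) = -x_\lambda$ with $x_\lambda \ne \infty$. Hence the translates of $U$ cover $\hb$.
\end{proof}

\begin{corollary} \label{regular}
$\hb$ is smooth along $\fh$ and along $\mathring C(\Psi)$ for every good root subsystem $\Psi$.
\end{corollary}

\begin{proof}
The singular locus of a normal variety has codimension at least two. The singular locus of $\hb$ is also $\fh$-stable, so it cannot meet an orbit of dimension $r$ or $r-1$.
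\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rmk}
The proof of Theorem \ref{normal} uses only that the positive roots are nonzero linear forms spanning $\fh^*$. It therefore shows that every matroid Schubert variety, meaning the closure in $(\PP^1)^d$ of a linear subspace of $\C^d$, is normal. One first discards the coordinates that vanish on the subspace. The proof is the same over any algebraically closed field.
\end{rmk}

\begin{example}
Let $\fg = \mathfrak{sl}_3$, with positive roots $\alpha$, $\beta$ and $\gamma = \alpha+\beta$. Then $U$ is the quadric cone $z_\alpha z_\beta = z_\gamma(z_\alpha+z_\beta)$. For the list $\alpha,\beta,\gamma$, condition (\ref{bound}) says that $P$ has degree at most $3$ and that its cubic part vanishes on the three root hyperplanes. So $P$ is a multiple of $\alpha\beta\gamma$ plus a polynomial of degree at most $2$. The latter is a combination of $1,\alpha,\beta,\alpha\beta,\alpha\gamma,\beta\gamma$, and hence $P/(\alpha\beta\gamma)\in A$.
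\end{example}

\section{Topology of \texorpdfstring{$\hb$}{hbar} and the Coxeter Arrangement}

In this section, we derive Theorem \ref{top} from the paving. We use the standard fact that, for a complex projective variety with an affine paving, the fundamental classes of the closures of the cells form a basis of the integral homology \cite[Appendix B, Lemma 6]{Ful}.

\subsection{Betti Numbers and the Weyl Group Representation}

Order $L(\mathcal A)$ by reverse inclusion, and order the orbits by inclusion of their closures. For $X\in L(\mathcal A)$, let $\Psi_X$ be the set of roots that vanish on $X$.

\begin{prop} \label{poset}
The map $X\mapsto\mathring C(\Psi_X)$ is a $W$-equivariant isomorphism from $L(\mathcal A)$ to the poset of $\fh$-orbits in $\hb$, and $\dim\mathring C(\Psi_X) = \codim X$.
\end{prop}

\begin{proof}
Taking annihilators matches $L(\mathcal A)$ with the subspaces of $\fh^*$ spanned by roots, and hence with the flats. This bijection is $X\mapsto\Psi_X$. It reverses inclusion, turns codimension into rank, and commutes with $W$. Now apply Corollary \ref{boundary} and the identity $w\cdot p(\Psi,h) = p(w\Psi,wh)$, which follows from (\ref{actions}).
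\end{proof}

The classes $[C(\Psi_X)]$ thus form a basis of $H_\bullet(\hb,\Z)$, which $W$ permutes. Let $\{\xi_X\}$ be the dual basis of $H^\bullet(\hb,\Z)$. We obtain

\begin{corollary} \label{betti}
The odd cohomology of $\hb$ vanishes, and the rank of $H^{2j}(\hb,\Z)$ is the number of $X\in L(\mathcal A)$ of codimension $j$. We have $w\xi_X = \xi_{wX}$, so $H^\bullet(\hb,\C)$ is the permutation representation of $W$ on $L(\mathcal A)$.
\end{corollary}

In type $A_r$, for instance, an element of $L(\mathcal A)$ of dimension $k$ is given by a partition of the $r+1$ coordinates into $k+1$ blocks of equal coordinates. So the rank of $H^{2(r-k)}(\hb,\Z)$ is the Stirling number $S(r+1,k+1)$. For the counts in the other types we refer, as \cite{EL} does, to \cite[\S6.4 and Appendix C]{OT}.

\subsection{Cup Product}

\begin{theorem}[see also \cite{HW, EL}] \label{cup}
Let $X,Y\in L(\mathcal A)$. If $\codim(X\cap Y) = \codim X+\codim Y$, then $\xi_X\smile\xi_Y = \xi_{X\cap Y}$. Otherwise $\xi_X\smile\xi_Y = 0$. The ring $H^\bullet(\hb,\Z)$ is generated in degree $2$.
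\end{theorem}

\begin{proof}
Let $a_\lambda\in H^2(\hb,\Z)$ be the pullback of the class of a point under the coordinate $x_\lambda:\hb\to\PP^1$, so that $a_\lambda^2 = 0$. For $\eta\subseteq\Phi^+$, put $a_\eta = \prod_{\lambda\in\eta}a_\lambda$. This is the pullback of the class of a point of $(\PP^1)^\eta$. So, for a flat $\Psi$ of rank $|\eta|$, the number $\langle a_\eta,[C(\Psi)]\rangle$ is the degree of the projection $C(\Psi)\to(\PP^1)^\eta$.

If $\eta$ is a basis of $\Span\Psi$, the projection maps $\mathring C(\Psi)$ isomorphically onto $\C^\eta$, and the degree is $1$. Otherwise, either $\eta\not\subseteq\Psi$ and some coordinate is identically $\infty$, or $\eta \subseteq \Psi$ is dependent and the coordinates satisfy a linear relation on $\mathring C(\Psi)$. In both cases the projection is not dominant, and the degree is $0$. Hence
\[
a_\eta = \begin{cases} \xi_{\eta^\perp} & \text{if $\eta$ is linearly independent,} \\ 0 & \text{otherwise.} \end{cases}
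\]
Choose independent sets $\eta,\theta\subseteq\Phi^+$ with $\eta^\perp = X$ and $\theta^\perp = Y$. Then $\xi_X = a_\eta$, which proves generation in degree $2$, and $\xi_X\smile\xi_Y = a_\eta a_\theta$. If the codimensions add, then $\eta$ and $\theta$ are disjoint with independent union, so the product is $\xi_{X\cap Y}$. If they do not, then $\eta$ and $\theta$ meet or have dependent union, so the product is $0$.
\end{proof}

\begin{thebibliography}{CCC}

\bibitem[AB]{AB} F. Ardila and A. Boocher, \textit{The closure of a linear space in a product of lines}, J. Algebraic Combin. 43 (2016), 199--235.

\bibitem[AP]{AP} F. Ardila and A. Postnikov, \textit{Combinatorics and geometry of power ideals}, Trans. Amer. Math. Soc. 362 (2010), 4357--4384; correction, ibid. 367 (2015), 3759--3762.

\bibitem[Bri]{Bri} M. Brion, \textit{Multiplicity-free subvarieties of flag varieties}, Contemp. Math. 331 (2003), 13--23.

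\bibitem[CCC]{CCC} A. Caminata, Y. Cid-Ruiz and A. Conca, \textit{Multidegrees, prime ideals, and non-standard gradings}, arXiv:2208.07238.

\bibitem[Cro]{Cro} C. Crowley, \textit{Hyperplane arrangements and compactifications of vector groups}, arXiv:2209.00052.

\bibitem[CL]{CL} C. Crowley and M. Larson, \textit{Cohomological aspects of power ideals}, arXiv:2604.06601.

\bibitem[CPa]{CPa} C. Crowley and E. Partida, \textit{Graded Ehrhart theory of unimodular zonotopes}, arXiv:2603.07873.

\bibitem[CPr]{CPr} C. Crowley and N. Proudfoot, \textit{The geometry of zonotopal algebras II: Orlik--Terao algebras and Schubert varieties}, arXiv:2505.05324.

\bibitem[DCP]{DCP} C. De Concini and C. Procesi, \textit{Complete symmetric varieties}, Lecture Notes in Math. 996, Springer, 1983, 1--44.

\bibitem[EL]{EL} S. Evens and Y. Li, \textit{Wonderful compactification of a Cartan subalgebra of a semisimple Lie algebra}, arXiv preprint, November 2024.

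\bibitem[Ful]{Ful} W. Fulton, \textit{Young Tableaux}, Cambridge University Press, 1997.

\bibitem[HR]{HR} O. Holtz and A. Ron, \textit{Zonotopal algebra}, Adv. Math. 227 (2011), 847--894.

\bibitem[HW]{HW} J. Huh and B. Wang, \textit{Enumeration of points, lines, planes, etc.}, Acta Math. 218 (2017), 297--317.

\bibitem[Lar]{Lar} M. Larson, \textit{F-rationality of multiplicity-free subvarieties}, arXiv:2608.16999.

\bibitem[OT]{OT} P. Orlik and H. Terao, \textit{Arrangements of Hyperplanes}, Springer, 1992.

\bibitem[PSS]{PSS} A. Postnikov, B. Shapiro and M. Shapiro, \textit{Algebras of curvature forms on homogeneous manifolds}, Amer. Math. Soc. Transl. Ser. 2, 194 (1999), 227--235.

\bibitem[PS]{PS} N. Proudfoot and D. Speyer, \textit{A broken circuit ring}, Beitr\"age Algebra Geom. 47 (2006), 161--166.

\bibitem[PXY]{PXY} N. Proudfoot, Y. Xu and B. Young, \textit{The $Z$-polynomial of a matroid}, Electron. J. Combin. 25 (2018), Paper 1.26.

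\end{thebibliography}

\end{document}
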